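\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\nx}{\mathbb N^{\times}}
\newcommand{\qx}{\mathbb Q^\times_+}
\newcommand{\qp}{{\mathbb Q_+}}
\newcommand{\nxxn}{{\mathbb N^\times}\!\ltimes \mathbb N}
\newcommand{\qxxq}{{\mathbb Q_+^\times}\!\ltimes \mathbb Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\dmult}{\partial_{\operatorname{mult}}\TT(\nxxn)}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\lsp}{\operatorname{span}}
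\newcommand{\spec}{\operatorname{sp}}
\newcommand{\mob}{\operatorname{mob}}

\title[Isometries conjugate to their powers]{Isometries conjugate to their powers and\\ the right Toeplitz algebra of the affine semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of an Huef, Laca and Raeburn on the Toeplitz algebra of $\nxxn$. The structure of the multiplicative boundary quotient follows from a uniqueness theorem for an isometry which is conjugated to its powers by a unitary representation of $\nx$. We prove that theorem from Coburn's theorem and the spectral theorem, without crossed products or transformation groups. The ground states, and the KMS states at inverse temperatures greater than one, are read off from matrix entries in the regular representation.
\end{abstract}
\maketitle

\section{Introduction}

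The right-regular representation of the affine semigroup over the natural numbers leads to the Toeplitz algebra $\TT(\nxxn)$ of the opposite semigroup. An Huef, Laca and Raeburn proved two main theorems about this algebra. The first finds the primitive ideals of the multiplicative boundary quotient $\dmult$, and shows that it is built from two simple algebras and a commutative one \cite[Theorems~6.1 and~6.10]{aHLR}. The second classifies the ground states of a natural dynamics, and its KMS$_\beta$ states for $\beta>1$ \cite[Theorem~8.1]{aHLR}. Here we prove both in full, using no result from \cite{aHLR}.

The original proof of the structure theorem passes through several models. It uses Nica's theory \cite{nica} to present $\TT(\nxxn)$, writes the quotient as a crossed product of $\TT(\qp)$, and splits that crossed product using work of Douglas \cite{dou}. One piece is a corner in the crossed product of a disconnected real line \cite{PR}, and the other is the crossed product of a solenoid. Each action is then analysed so that a theorem of Archbold and Spielberg \cite{AS} can be applied to it.

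We work instead with one operator. A representation of $\dmult$ gives an isometry $W$ and commuting unitaries $U_a$ with $U_a^*WU_a=W^a$. If $W\neq 1$, then for every $n$ there are subspaces $L$ which reduce $W$ and have mutually orthogonal translates $U_1L,\dots,U_nL$. When $W$ is unitary, we take $L$ to be the spectral subspace of a short arc. When it is not, we build $L$ from the layers of the Wold decomposition along an arithmetic progression. Pythagoras' theorem then gives a norm estimate which determines the kernel of the representation (Theorem~\ref{unique}). The structure theorem follows (Theorem~\ref{structure}), and so do the descriptions of the boundary quotients as a crossed product and a group algebra (Corollary~\ref{models}).

For the equilibrium states (Theorem~\ref{KMS}), we regard elements of $\TT(\nxxn)$ as matrices over the classical Toeplitz algebra. Ground states come from the first diagonal entry, and KMS states from weighted sums of all the diagonal entries. M\"obius inversion shows that there are no other KMS states. That device is known from \cite{diri,ALN,LS}, and our contribution in this part is to show that it needs none of the surrounding theory.

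Appendix~\ref{remarks} records the sources of the ideas we use, and compares our arguments with others in the literature.

\section{The Toeplitz algebra as an algebra of matrices}

Throughout, $\N=\{0,1,2,\dots\}$, and $\nx=\{1,2,\dots\}$ is a semigroup under multiplication. The positive rationals form the multiplicative group $\qx$, whose compact dual we call $\Gamma$, and the non-negative rationals form the additive semigroup $\qp$. Ideals are closed and two-sided unless we say otherwise.

Let $R$ be the unilateral shift on $\ell^2(\N)$, and let $\TT=C^*(R)$, which is the closed span of the $R^mR^{*n}$. Coburn's theorem \cite{cob} says that for every isometry $W$ in a unital $C^*$-algebra there is a homomorphism of $\TT$ onto $C^*(W)$ taking $R$ to $W$, and that it is isometric if $W$ is not unitary. We write it as $f\mapsto f(W)$. Taking $W=z\in\T$ gives the symbol $z\mapsto f(z)$, which is a continuous function on the circle. For unitary $W$, the element $f(W)$ is the one obtained from the symbol by functional calculus, as one sees by checking on $f=R$. The endomorphisms $\alpha_c:f\mapsto f(R^c)$ of $\TT$ satisfy $\alpha_c(f)(W)=f(W^c)$ and $\alpha_c\alpha_d=\alpha_{cd}$.

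The semigroup $\nxxn$ has product $(a,m)(b,n)=(ab,bm+n)$, and $\TT(\nxxn)$ is the $C^*$-algebra on $\ell^2(\nxxn)$ generated by the isometries
\[
T_{(a,m)}\varepsilon_{(b,n)}=\varepsilon_{(ab,bm+n)}.
\]
With $S=T_{(1,1)}$ and $V_a=T_{(a,0)}$, we have $T_{(a,m)}=V_aS^m$.

We decompose $\ell^2(\nxxn)$ as $\bigoplus_{c\in\nx}\ell^2(\N)$. We write $P_c$ for the projection on the $c$th summand, and $x_{c,d}\in B(\ell^2(\N))$ for the matrix entries of an operator $x$. Then $S=\bigoplus_c R^c$, and $V_a$ moves the $c$th summand identically onto the $ac$th. Thus $f\mapsto f(S)=\bigoplus_c\alpha_c(f)$ is an isomorphism of $\TT$ onto $C^*(S)$. Looking at one summand at a time gives
\begin{equation}\label{relations}
f(S)V_a=V_af(S^a),\qquad V_aV_b=V_{ab},\qquad V_b^*V_a=V_{a'}V_{b'}^*,
\end{equation}
where $a'/b'$ is $a/b$ in lowest terms. These relations and their adjoints show that
\[
\A:=\lsp\{V_af(S)V_b^*:a,b\in\nx,\ f\in\TT\}
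\]
is a dense $*$-subalgebra of $\TT(\nxxn)$. The spanning elements have entries
\begin{equation}\label{entries}
\big(V_af(S)V_b^*\big)_{c,d}=\begin{cases}\alpha_k(f)&\text{if $(c,d)=(ak,bk)$ for some $k\in\nx$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, every entry of every element of $\TT(\nxxn)$ lies in $\TT$.

\begin{definition}[{\cite[Definition~3.4]{aHLR}}]
Dividing $\TT(\nxxn)$ by the ideal generated by $\{1-V_aV_a^*:a\in\nx\}$ gives the \emph{multiplicative boundary quotient} $\dmult$. We write $\bar x$ for the class of $x$. Dividing further by the ideal generated by $1-\bar S\bar S^*$ gives the \emph{Crisp--Laca boundary quotient} $\partial\TT(\nxxn)$, and we call this second quotient map $q$.
\end{definition}

\section{A uniqueness theorem}

A \emph{scaling pair} $(W,U)$ in a unital $C^*$-algebra consists of an isometry $W$ and a homomorphism $U$ of $\nx$ into the unitary group such that
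\[
U_a^*WU_a=W^a\quad\text{for all $a\in\nx$.}
\]
Let $B$ be the $C^*$-algebra generated by a universal scaling pair $(s,v)$. Thus every pair $(W,U)$ gives a homomorphism $\rho_{W,U}$ on $B$ which takes $s$ to $W$ and $v_a$ to $U_a$. Let $I$ and $J$ be the ideals of $B$ generated by $1-ss^*$ and by $1-s$, respectively, and notice that $I\subset J$. The main result of this section is the following.

\begin{theorem}\label{unique}
Suppose that $(W,U)$ is a scaling pair.
\begin{enumerate}
\item If $W$ is not unitary, then $\rho_{W,U}$ is injective.
\item If $W$ is unitary and $W\neq 1$, then $\ker\rho_{W,U}=I$.
\end{enumerate}
\end{theorem}

For a scaling pair on a Hilbert space $H$ and $n\geq 1$, we call a closed subspace $L$ \emph{$n$-wandering} if it reduces $W$ and the subspaces $U_1L,\dots,U_nL$ are mutually orthogonal. We need a supply of such subspaces in each of the two cases.

\begin{lemma}\label{nonunitary}
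If $W$ is not unitary and $n\geq 1$, then there is an $n$-wandering subspace $L$ such that $W|_L$ is not unitary.
\end{lemma}

\begin{proof}
The subspaces $H_j:=W^jH\ominus W^{j+1}H$, for $j\in\N$, are nonzero and mutually orthogonal. Since $U_a^*W^j=W^{aj}U_a^*$, the unitary $U_a^*$ maps $W^jH$ onto $W^{aj}H$. Hence
\[
U_a^*H_j=H_{aj}\oplus H_{aj+1}\oplus\dots\oplus H_{aj+a-1}.
\]
Put $N=n(n+1)$ and $L_0=\bigoplus_{k\geq 0}H_{n+kN}$. For $1\leq a\leq n$, the intervals $[an,an+a)$ are disjoint subsets of $[0,N)$, and $U_a^*L_0$ is a sum of spaces $H_i$ for which the remainder of $i$ modulo $N$ lies in $[an,an+a)$. So $U_1^*L_0,\dots,U_n^*L_0$ are mutually orthogonal.

The isometry $W^N$ maps $H_j$ onto $H_{j+N}$, and $W^{*N}$ vanishes on $H_n$ because $n<N$. Thus $L_0$ reduces $W^N$, and $W^N|_{L_0}$ is not unitary. Since $W=U_NW^NU_N^*$, the subspace $L:=U_NL_0$ reduces $W$, and $W|_L$ is not unitary. For distinct $a,b\leq n$, the unitary $U_{abN}^*$ carries $U_aL$ and $U_bL$ to the orthogonal subspaces $U_b^*L_0$ and $U_a^*L_0$. So $L$ is $n$-wandering.
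\end{proof}

\begin{lemma}\label{unitary}
Suppose that $W$ is unitary and $W\neq 1$. If $n\geq 1$ and $z\in\T$ is not a root of unity, then there is an $n$-wandering subspace $L$ such that $z$ belongs to the spectrum $\spec(W|_L)$.
\end{lemma}

\begin{proof}
For $X\subset\T$ we write $X^a=\{x^a:x\in X\}$. Since $W$ is unitarily equivalent to $W^a$, the set $X:=\spec(W)$ satisfies $X^a=X$ for all $a\in\nx$. We claim that $X=\T$. If not, then $X$ misses an arc of length greater than $2\pi/m$ for some $m\in\nx$. The positive powers of any $x\in X$ all miss this arc, and so $x$ is a root of unity of order at most $m$. But then $X=X^{m!}=\{1\}$ and $W=1$, which is a contradiction.

The points $z,z^2,\dots,z^n$ are distinct, so there is an open arc $\Delta$ containing $z$ such that $\Delta,\Delta^2,\dots,\Delta^n$ are disjoint. The spectral subspace $L:=1_\Delta(W)H$ reduces $W$. Since $z$ is in $\spec(W)$ but not in $\spec(W|_{L^\perp})$, it is in $\spec(W|_L)$. Finally,
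\[
U_a^*1_{\Delta^a}(W)U_a=1_{\Delta^a}(W^a)\geq 1_\Delta(W).
\]
Thus $U_aL\subset 1_{\Delta^a}(W)H$, and for $a\leq n$ these subspaces are mutually orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
We may suppose that the pair acts on a Hilbert space. Write $\rho=\rho_{W,U}$, and put $K=\{0\}$ in case (1) and $K=I$ in case (2). Then $K\subset\ker\rho$. We claim that for $f_1,\dots,f_n\in\TT$ and $1\leq c\leq n$,
\begin{equation}\label{estimate}
\|f_c(s)+K\|\leq\Big\|\sum_{a=1}^nU_af_a(W)\Big\|.
\end{equation}
If $L$ is $n$-wandering and $\xi\in L$, then the vectors $U_af_a(W)\xi\in U_aL$ are mutually orthogonal, and their sum has norm at least $\|f_c(W)\xi\|$. So the right-hand side of \eqref{estimate} is at least $\|f_c(W|_L)\|$. In case (1), Lemma~\ref{nonunitary} and Coburn's theorem show that it is at least $\|f_c\|\geq\|f_c(s)\|$. In case (2), Lemma~\ref{unitary} shows that it is at least $|f_c(z)|$ for a dense set of $z\in\T$, and $\sup_z|f_c(z)|\geq\|f_c(s)+I\|$ because $s+I$ is unitary. This proves the claim.

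The $v_a$ are commuting unitaries with $f(s)v_a=v_af(s^a)$, and so the elements $v_af(s)v_b^*$ span a dense $*$-subalgebra of $B$. Since $v_af(s)v_b^*=v_{ak}f(s^k)v_{bk}^*$ for every $k\in\nx$, we can put any element $y$ of this subalgebra over a common denominator:
\[
y=\sum_{a=1}^nv_af_a(s)v_c^*.
\]
Adding zero terms if necessary, we may take $n\geq c$.

By universality, there is a continuous action $\theta$ of $\Gamma$ on $B$ with $\theta_\gamma(s)=s$ and $\theta_\gamma(v_a)=\gamma(a)v_a$. The contraction $E:x\mapsto\int_\Gamma\theta_\gamma(x)\,d\gamma$ takes $y$ to $v_cf_c(s)v_c^*$. Since $v_c$ is unitary, \eqref{estimate} says that
\[
\|E(y)+K\|\leq\|\rho(y)\|,
\]
and by continuity this holds for all $y\in B$. Now suppose that $\rho(y)=0$. Then $E(y^*y)\in K$. For each state $\phi$ of $B$ which vanishes on $K$, the continuous non-negative function $\gamma\mapsto\phi(\theta_\gamma(y^*y))$ therefore has integral $0$, and so $\phi(y^*y)=0$. Thus $y\in K$.
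\end{proof}

\begin{example}\label{examples}
The formulas $We_r=e_{r+1}$ and $U_ae_r=e_{r/a}$ define scaling pairs on $\ell^2(\qp)$ and on $\ell^2(\Q)$; the first appears in \cite[Example~3.7]{aHLR}. In the first, $W$ is not unitary, and in the second it is a unitary other than $1$. Hence $\{0\}\subsetneq I\subsetneq J$.
\end{example}

\section{The structure of the multiplicative boundary quotient}

We can now prove \cite[Theorem~6.10]{aHLR}. We write $u_a$ for the canonical unitaries in $C^*(\qx)$, and $\epsilon_\gamma$ for the character $u_a\mapsto\gamma(a)$ associated to $\gamma\in\Gamma$.

\begin{theorem}\label{structure}
The formula $\pi(\bar T_{(a,m)})=u_a^*$ defines a homomorphism $\pi$ of $\dmult$ onto $C^*(\qx)$. Put $O=\{0\}$ and $Y=\Prim\dmult$.
\begin{enumerate}
\item The hull $F$ of $\ker\pi$ is closed in $Y$, and $\gamma\mapsto\ker(\epsilon_\gamma\circ\pi)$ is a homeomorphism of $\Gamma$ onto $F$.
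\item The complement $Y\setminus F$ consists of the two points $O$ and $\ker q$.
\item The point $O$ is open and dense in $Y$, and the point $\ker q$ is open and dense in $Y\setminus\{O\}$.
\item The algebras $\ker q$ and $\ker\pi/\ker q$ are simple.
\end{enumerate}
\end{theorem}

We first connect the boundary quotient with the algebra $B$. By \eqref{relations}, $(\bar S,\bar V)$ is a scaling pair which generates $\dmult$.

\begin{prop}\label{identify}
The map $\rho_{\bar S,\bar V}$ is an isomorphism of $B$ onto $\dmult$, and it carries $I$ onto $\ker q$.
\end{prop}

\begin{proof}
In view of Theorem~\ref{unique}(1) and the definition of $q$, we need only see that $\bar S$ is not unitary. We direct $\nx$ by divisibility, and consider the closed left ideal
\[
M:=\big\{x\in\TT(\nxxn):\textstyle\lim_c\|xP_c\|=0\big\}.
\]
The operators $S$ and $S^*$ commute with each $P_c$. From $V_aP_c=P_{ac}V_a$ we get $\|xV_aP_c\|\leq\|xP_{ac}\|$ and $\|xV_a^*P_{ac}\|\leq\|xP_c\|$. So $M$ is stable under right multiplication by $S$, $S^*$, $V_a$ and $V_a^*$, and is a two-sided ideal. It contains $1-V_aV_a^*$, because $(1-V_aV_a^*)P_c=0$ whenever $a\mid c$. It does not contain $1-SS^*$, because $\|(1-SS^*)P_c\|=1$ for all $c$. Thus $\bar S\bar S^*\neq 1$.
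\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
We use Proposition~\ref{identify} to identify $\dmult$ with $B$ and $\ker q$ with $I$. The scaling pair $(1,a\mapsto u_a^*)$ gives the homomorphism $\pi$, which vanishes on $J$. The induced map $B/J\to C^*(\qx)$ has an inverse, given by the unitary representation $a/b\mapsto v_a^*v_b+J$ of $\qx$. So $\pi$ is surjective and $\ker\pi=J$. Since $C^*(\qx)$ is commutative with spectrum $\Gamma$, this proves (1).

Let $K$ be a proper ideal of $B$. The image of $s$ in $B/K$ is either non-unitary, or unitary and different from $1$, or equal to $1$. Theorem~\ref{unique} shows that, correspondingly,
\[
K=O,\qquad K=I,\qquad\text{or}\qquad K\supset J.
\]
By Example~\ref{examples} we have $O\subsetneq I\subsetneq J$. An ideal of an ideal in a $C^*$-algebra is an ideal of the whole algebra, and so (4) follows.

Every proper ideal is the intersection of the primitive ideals which contain it. The ideals strictly larger than $O$ all contain $I$, and those strictly larger than $I$ all contain $J$. Hence $O$ and $I$ are primitive, which gives (2). The closure of a point in $Y$ is its hull, so $\overline{\{O\}}=Y$ and $\overline{\{I\}}=Y\setminus\{O\}$. In particular $\{O\}$ is open, and $\{I\}$ is open in $Y\setminus\{O\}$ because $F$ is closed. This is (3).
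\end{proof}

The uniqueness theorem also recovers the models of \cite[Propositions~3.6 and~5.4]{aHLR}. Let $\TT(\qp)$ be the $C^*$-algebra generated by the shifts $T_r:e_t\mapsto e_{t+r}$ on $\ell^2(\qp)$, and let $\CC(\qp)$ be its commutator ideal. Conjugation by the unitaries $e_t\mapsto e_{at}$ gives an action of $\qx$ on $\TT(\qp)$. We again write $u_a$ for the canonical unitaries in the crossed product, so that $u_aT_ru_a^*=T_{ar}$. The group $\qxxq$ has its product given by the same formula as that of $\nxxn$.

\begin{cor}\label{models}
There is an isomorphism of $\dmult$ onto $\qx\ltimes\TT(\qp)$ which carries $\ker q$ onto $\qx\ltimes\CC(\qp)$, and under which $\pi$ becomes the map $u_aT_r\mapsto u_a$. Further, $\partial\TT(\nxxn)$ is isomorphic to $C^*(\qxxq)$.
\end{cor}

\begin{proof}
The scaling pair $(T_1,a\mapsto u_a^*)$ generates $\qx\ltimes\TT(\qp)$, because $T_r=u_rT_1u_r^*$ for $r>0$. Since $T_1$ is not unitary, Theorem~\ref{unique}(1) gives the first isomorphism, and the formula for $\pi$ follows by checking on generators. The image of $I$ is generated by the projections $1-T_rT_r^*=u_r(1-T_1T_1^*)u_r^*$. These generate $\CC(\qp)$ as an ideal of $\TT(\qp)$, since they are commutators and modulo them the $T_r$ are commuting unitaries. So the image of $I$ is $\qx\ltimes\CC(\qp)$.

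The elements $(1,1)$ and $(a,0)$, for $a\in\nx$, generate the group $\qxxq$. They give a scaling pair in $C^*(\qxxq)$ to which Theorem~\ref{unique}(2) applies, and hence $C^*(\qxxq)\cong B/I$.
\end{proof}

Transporting Theorem~\ref{structure} along the first isomorphism gives \cite[Theorem~6.1]{aHLR}.

\section{Ground states and KMS states}\label{secKMS}

Conjugation by the unitaries $D_t:=\sum_c c^{it}P_c$ gives a dynamics $\sigma$ on $\TT(\nxxn)$ with $\sigma_t(S)=S$ and $\sigma_t(V_a)=a^{it}V_a$. The elements of $\A$ are analytic, and for every analytic $x$ and complex $w$, analytic continuation gives
\begin{equation}\label{sigmaentries}
\sigma_w(x)_{c,d}=(c/d)^{iw}x_{c,d}.
\end{equation}
A state $\omega$ is a \emph{ground state} if $w\mapsto\omega(y\sigma_w(x))$ is bounded on the upper half-plane for all analytic $x$ and all $y$. A state $\psi$ is a \emph{KMS$_\beta$ state} if $\psi(xy)=\psi(y\sigma_{i\beta}(x))$ for all such $x$ and $y$. It is enough to have this equation for $x,y$ in a dense invariant $*$-subalgebra of analytic elements, such as $\A$ (see \cite[\S5.3.1]{BR} or \cite[Proposition~8.12.3]{ped}).

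The following is \cite[Theorem~8.1]{aHLR}, with $C^*(S)$ identified with $\TT$.

\begin{theorem}\label{KMS}
Consider the system $(\TT(\nxxn),\sigma)$.
\begin{enumerate}
\item Each state $\varphi$ of $\TT$ determines exactly one ground state $\omega_\varphi$ satisfying
\begin{equation}\label{groundformula}
\omega_\varphi(V_aS^mS^{*n}V_b^*)=\delta_{a,b}\delta_{a,1}\varphi(R^mR^{*n}),
\end{equation}
and $\varphi\mapsto\omega_\varphi$ is an affine weak* homeomorphism from the state space of $\TT$ onto the set of ground states.
\item Let $\beta>1$. Each probability measure $\mu$ on $\T$ determines exactly one KMS$_\beta$ state $\psi_{\mu,\beta}$ satisfying
\begin{equation}\label{KMSformula}
\psi_{\mu,\beta}(V_aS^mS^{*n}V_b^*)=\delta_{a,b}\frac{a^{-\beta}}{\zeta(\beta)}\sum_{c\in\nx}c^{-\beta}\int_\T z^{c(m-n)}\,d\mu(z),
\end{equation}
and $\mu\mapsto\psi_{\mu,\beta}$ is an affine weak* homeomorphism from the probability measures on $\T$ onto the set of KMS$_\beta$ states.
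\end{enumerate}
\end{theorem}

The elements $V_aS^mS^{*n}V_b^*$ span a dense subspace, so each formula is satisfied by at most one state.

\begin{proof}[Proof of Theorem~\ref{KMS}(1)]
We define $\omega_\varphi(x)=\varphi(x_{1,1})$. This is a state, and it satisfies \eqref{groundformula} by \eqref{entries}. For $\operatorname{Im}w\geq 0$, the operator $D_w=\sum_cc^{iw}P_c$ is a contraction, and \eqref{sigmaentries} gives $\sigma_w(x)P_1=D_wxP_1$. Hence $|\omega_\varphi(y\sigma_w(x))|\leq\|y\|\,\|x\|$, and $\omega_\varphi$ is a ground state.

Conversely, let $\omega$ be a ground state and $a>1$. Since $\omega(V_a\sigma_{it}(V_a^*))=a^t\omega(V_aV_a^*)$ is bounded for $t>0$, we have $\omega(V_aV_a^*)=0$. The Cauchy--Schwarz inequality gives $\omega(V_ax)=0=\omega(xV_a^*)$ for all $x$. Thus $\omega=\omega_\varphi$ for the state $\varphi:f\mapsto\omega(f(S))$. The maps $\varphi\mapsto\omega_\varphi$ and $\omega\mapsto\varphi$ are mutually inverse, affine and weak* continuous.
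\end{proof}

For part (2) we use the M\"obius function, which we call $\mob$. It takes values in $\{0,\pm1\}$ and satisfies $\sum_{d\mid n}\mob(d)=\delta_{n,1}$. For $\beta>1$, this identity and $\alpha_c\alpha_d=\alpha_{cd}$ show that the absolutely convergent series
\[
Z\tau=\sum_{c\in\nx}c^{-\beta}\,\tau\circ\alpha_c\quad\text{and}\quad Z^{-1}\tau=\sum_{d\in\nx}\mob(d)\,d^{-\beta}\,\tau\circ\alpha_d
\]
define mutually inverse operators on the dual space of $\TT$.

\begin{lemma}\label{restriction}
Suppose that $\beta>1$ and $\psi$ is a KMS$_\beta$ state, and put $\tau(f)=\psi(f(S))$. Then $\tau$ determines $\psi$, and $\zeta(\beta)Z^{-1}\tau$ is a tracial state of $\TT$.
\end{lemma}

\begin{proof}
The KMS condition with $y=1$ shows that $\psi(V_af(S)V_b^*)=0$ when $a\neq b$. Applying it again with $x=V_a$ gives
\[
\psi(V_af(S)V_b^*)=\delta_{a,b}a^{-\beta}\tau(f),
\]
so $\tau$ determines $\psi$. Since $\sigma$ fixes $C^*(S)$, the state $\tau$ is tracial. Hence $Z^{-1}\tau$ is tracial, and its value at $1$ is $\sum_d\mob(d)d^{-\beta}=\zeta(\beta)^{-1}$.

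It remains to prove positivity. The element $Q_n:=\sum_{d\mid n}\mob(d)V_dV_d^*$ acts on the $c$th summand as the scalar $\sum_{d\mid\gcd(n,c)}\mob(d)$, which is $0$ or $1$. So for $f\geq 0$ we have $f(S)Q_n\geq 0$, and \eqref{relations} gives
\[
0\leq\psi(f(S)Q_n)=\sum_{d\mid n}\mob(d)\psi\big(V_df(S^d)V_d^*\big)=\sum_{d\mid n}\mob(d)d^{-\beta}\tau(\alpha_d(f)).
\]
Taking $n=k!$ and letting $k\to\infty$ shows that $(Z^{-1}\tau)(f)\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KMS}(2)]
Each probability measure $\mu$ gives a tracial state $\tau_\mu:f\mapsto\int_\T f(z)\,d\mu(z)$ of $\TT$, and every tracial state $\tau$ arises from exactly one $\mu$. Indeed, the numbers $\tau(R^mR^{*n})=\tau(R^{*n}R^m)$ form a positive semidefinite matrix and depend only on $m-n$, so by Herglotz's theorem they equal $\int_\T z^{m-n}\,d\mu$ for a unique $\mu$.

We define a state of $\TT(\nxxn)$ by
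\begin{equation}\label{gibbs}
\psi_{\mu,\beta}(x)=\frac{1}{\zeta(\beta)}\sum_{c\in\nx}c^{-\beta}\tau_\mu(x_{c,c}).
\end{equation}
It satisfies \eqref{KMSformula} by \eqref{entries}. For $x,y\in\A$, the trace property and \eqref{sigmaentries} give
\begin{align*}
\zeta(\beta)\psi_{\mu,\beta}(xy)&=\sum_{c,d}c^{-\beta}\tau_\mu(x_{c,d}\,y_{d,c})\\
&=\sum_{c,d}d^{-\beta}\tau_\mu\big(y_{d,c}\,\sigma_{i\beta}(x)_{c,d}\big)=\zeta(\beta)\psi_{\mu,\beta}(y\sigma_{i\beta}(x)).
\end{align*}
The double sum converges absolutely because the number of nonzero entries in a row of $x$ is bounded. So $\psi_{\mu,\beta}$ is a KMS$_\beta$ state.

We have $\psi_{\mu,\beta}(f(S))=\zeta(\beta)^{-1}(Z\tau_\mu)(f)$. So if $\psi$ and $\tau$ are as in Lemma~\ref{restriction}, then $\psi=\psi_{\mu,\beta}$ if and only if $\tau_\mu=\zeta(\beta)Z^{-1}\tau$, and by the lemma this holds for exactly one $\mu$. Thus $\mu\mapsto\psi_{\mu,\beta}$ is a bijection onto the KMS$_\beta$ states. It is affine, and it is weak* continuous because \eqref{gibbs} converges uniformly in $\mu$. Its domain is compact and its range is Hausdorff, so it is a homeomorphism.
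\end{proof}

\appendix
\section{Concluding remarks}\label{remarks}

\subsection{Uniqueness theorems}
The method of proving injectivity by dominating an expectation goes back at least to Douglas \cite{dou} and Cuntz \cite{cun}. It also underlies \cite{AS}, and our $n$-wandering subspaces do the job that topological freeness does there. What shortens the argument here is the common denominator in the proof of Theorem~\ref{unique}. It puts all the coefficients of an element in the algebra of a single isometry, so we never need to describe the fixed-point algebra of $\theta$ or its ideals.

\subsection{Relations with work on affine groups}
The roots-of-unity argument in Lemma~\ref{unitary} is a version, on one circle, of the proof of minimality on the solenoid in \cite[Lemma~6.8]{aHLR}. Bekka and de la Harpe treat the corresponding orbit structure for the full affine group of a field \cite[\S3.C]{BH}. Chen and Li \cite{CL} compute the primitive ideals of algebras like $\partial\TT(\nxxn)$ for a class of integral domains, using a dilation to an inverse limit and Williams' theorem on transformation groups. In both settings the additive generators are unitary, so they are comparable to part (2) of Theorem~\ref{unique}. For the whole of Theorem~\ref{structure}, the only earlier proof we know is the one in \cite{aHLR}.

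\subsection{Relations with work on KMS states}
The states \eqref{gibbs} are those constructed spatially in \cite[Remark~8.4]{aHLR}. To show that there are no others, the authors write $\TT(\nxxn)$ as a semigroup crossed product and apply \cite[Theorems~12 and~20]{diri}. Other general routes are available through product systems \cite{ALN} and through groupoids of right LCM semigroups \cite{NS}.

The use of projections like $Q_n$ to recover a trace from a KMS state comes from \cite{diri} and \cite{ALN}. The inequalities in the proof of Lemma~\ref{restriction} are the subconformality conditions of Laca and Schulz \cite{LS}. They prove that these conditions characterise the restrictions of KMS states, by realising the spectrum of a fixed-point algebra as a projective limit, and they go on to classify the KMS$_\beta$ states for $0\leq\beta\leq 1$. For $\beta>1$ we need only the easy direction of their characterisation, because \eqref{gibbs} supplies the states. Our argument depends on the convergence of the series for $\zeta(\beta)$, and says nothing about $\beta\leq 1$.

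\end{document}
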